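\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\title{Local Perturbations of Gapless Ground States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a quantum lattice system with a spectral gap, a weak local perturbation changes the ground state analytically and locally. We prove this without a gap, for interacting spins or fermions, provided that states of low energy are locally close to the ground state with a scaling exponent $\Delta>1$. The threshold $\Delta=1$ is sharp. For the Heisenberg ferromagnet and the XXZ model at saturation we obtain unconditional results, for parity-preserving perturbations in dimension $d\ge3$ and for all local perturbations in $d\ge5$. The proof uses a renormalization group for the heat semigroup which requires neither Fock space nor Wick's theorem.
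\end{abstract}

\section{Introduction}

This paper deals with the response of a gapless many-body ground state to a weak local perturbation, such as an impurity. If the ground state energy is isolated, the ground state depends analytically on the perturbation \cite{Ka} and is changed only near the impurity. The second statement is the principle that \emph{local perturbations perturb locally}. It was proven in \cite{BMNS} and sharpened in \cite{DS,WH}. The papers \cite{HTW,BDDF,CMS} allow the perturbation to close the gap. They require the host to be close to a system of independent gapped sites, or to be frustration-free with ground states of open boxes that agree in the interior. The Heisenberg ferromagnet and semimetals, which have soft modes in the bulk, satisfy neither requirement.

If the host is a free massless field, analytic perturbation theory has been developed by means of the operator-theoretic renormalization group \cite{BFS,BCFS,FGS,GH,HH} and of cluster expansions \cite{Ab}. These proofs depend on Wick's theorem.

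Scaling arguments predict an answer which does not depend on the model: a weak impurity is harmless if all local observables have scaling dimension larger than one. Dimension one is the case of a metal, where Anderson's orthogonality catastrophe occurs \cite{An}; for semimetals see \cite{WF,HG}. To our knowledge, this prediction has not been proven for interacting hosts. We prove it here, with the scaling dimension defined by \eqref{LI} below.

We consider a finite or infinite set $\Gamma\subseteq\ZZ^d$ with the $\ell^1$-distance, and write $\Lambda_r$ for the $r$-neighbourhood of $\Lambda\subseteq\Gamma$. Each site carries a finite-dimensional spin, finitely many fermion modes, or both. By $\cA(\Lambda)$ we denote the algebra of observables in $\Lambda$ which are even in the fermions. One may also fix a group of on-site symmetries and keep only the invariant observables. The dynamics $\tau_t$ is generated by a finite-range interaction whose terms are uniformly bounded and belong to these algebras. We work in a ground state representation on a Hilbert space $\cH$, so that
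\[
\tau_t(A)=e^{itH}Ae^{-itH},\qquad H\ge0,\qquad H\Om=0,\qquad\|\Om\|=1 .
\]
We put $\om(A):=\la\Om,A\Om\ra$, $P_E:=\mathbf 1_{[0,E]}(H)$ and $L(x):=\log(e+x)$.

Fix a finite set $D\subseteq\Gamma$. Our hypothesis is that
\begin{equation}\label{LI}
\|P_E(A-\om(A))P_E\|\le C_0E^\Delta r^\kappa\|A\|
\qquad(E>0,\ r\ge1,\ A\in\cA(D_r)),
\end{equation}
with exponents satisfying
\begin{equation}\label{exp}
\Delta\le\kappa<2\Delta-1 .
\end{equation}
Thus the restriction to $D_r$ of any state in $\Ran P_E$ is close to that of $\Om$ in trace norm. In the scale invariant case $\kappa=\Delta$, condition \eqref{exp} says that $\Delta>1$. Hypothesis \eqref{LI} is a gapless relative of local topological order \cite{MZ}. Similar bounds define scaling dimensions in algebraic field theory \cite{Bo} and appear in computations of trace distances at criticality \cite{ZRC}.

The following is our main result. The dynamical exponent $z$ is displayed for later use.

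\begin{theorem}\label{main}
Assume \eqref{LI} and \eqref{exp}, and put $z=1$. There are $\delta,C>0$ such that the following holds for $V\in\cA(D)$ with $\|V\|<\delta$.
\begin{itemize}
\item[(a)] There are $\eps(V)\in\mathbb C$ and $\Psi(V)\in\cH$, analytic in $V$, with
\[
(H+V)\Psi=\eps\Psi,\qquad\|\Psi-\Om\|\le C\|V\|\le\tfrac12 .
\]
The spectrum of $H+V-\eps$ lies in the closed right half-plane, and $\dim\ker(H+V-\eps)=\dim\ker H$.
\end{itemize}
For $V=V^*$ let $\Phi:=\Psi/\|\Psi\|$, $\om_V:=\la\Phi,\cdot\,\Phi\ra$ and $P^V_E:=\mathbf 1_{[0,E]}(H+V-\eps)$.
\begin{itemize}
\item[(b)] For $0<E\le1\le r$ and $A\in\cA(D_r)$,
\[
\|P^V_E(A-\om_V(A))P^V_E\|\le CE^\Delta r^{z\kappa}L(r/E)^C\|A\| .
\]
\item[(c)] For every $R\ge1$ there is a unitary $U_R\in\cA(D_R)$ with
\[
\|\Phi-U_R\Om\|\le C\|V\|\,R^{-z(\Delta-1)}L(R)^C .
\]
\item[(d)] If $V$ and $B\in\cA(D)$ have supports at distance $R\ge1$, then
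\[
|\om_V(B)-\om(B)|\le C\|V\|\|B\|\,R^{-z(2\Delta-1)}L(R)^C .
\]
\end{itemize}
The constants depend only on $d,|D|,C_0,\Delta,\kappa$ and on the range and strength of the interaction.
\end{theorem}

In particular, the perturbation series converges uniformly in the volume, and there is no orthogonality catastrophe. By (b), the perturbed system again satisfies \eqref{LI} and \eqref{exp}, with arbitrarily small changes of the exponents. The constants do not depend on the diameter of $D$, which is what gives (d) its content.

Our second result concerns an interacting model and has no hypothesis of the type \eqref{LI}. Consider spins $\frac12$ on $\ZZ^d$. Let $\Om$ be the state with all spins up, and let $\cH$ be spanned by the configurations with finitely many down spins, or magnons. Let $n_x$ be the projection onto spin down at $x$ and $T_{xy}$ the exchange of two spins. We set
\begin{equation}\label{XXZ}
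H=\sum_{\la x,y\ra}(1-T_{xy}+\gamma\,n_xn_y),\qquad\gamma\ge0,
\end{equation}
where the sum runs over nearest-neighbour bonds. The spectrum of $H$ is $[0,\infty)$. For $\gamma=0$ this is the Heisenberg ferromagnet. For $\gamma>0$ it is the XXZ model at its saturation field. We call an observable \emph{even} if it preserves the parity of the magnon number. An example is $\sigma^1_x\sigma^1_y$, which creates and destroys pairs of magnons.

\begin{theorem}\label{magnet}
For the Hamiltonian \eqref{XXZ} and any finite set $D$, statements (a)--(d) hold with $z=2$ in the following cases:
\begin{itemize}
\item[(i)] $d\ge3$, $\cA(\Lambda)$ consists of the even observables, and $\Delta=\kappa=d/2$;
\item[(ii)] $d\ge5$, $\cA(\Lambda)$ consists of all observables, and $\Delta=\kappa=d/4$.
\end{itemize}
The constants depend only on $d$ and $|D|$.
\end{theorem}

Examples for Theorem \ref{main} are provided by the next statement.

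\begin{proposition}\label{fermi}
Consider free fermions with a bounded, finite-range one-particle Hamiltonian $h$, with $\ker h=0$, in the state in which the negative spectrum is filled. There is an absolute constant $C$ such that
\[
\|P_E(A-\om(A))P_E\|\le C\,\mathrm{Tr}\big(\mathbf 1_\Lambda\mathbf 1_{[-E,E]}(h)\big)\|A\|
\qquad(A\in\cA(\Lambda)).
\]
\end{proposition}

If $h$ is periodic and its bands reach zero only at conical points, as in graphene or a Weyl semimetal, this gives \eqref{LI} with $\Delta=\kappa=d$. Hence Theorem \ref{main} applies in $d\ge2$ to every weak, possibly interacting, impurity. If $h$ is spin independent, one may adjoin a spin $\frac12$ at a site of $D$ and keep only $SU(2)$-invariant observables. By Schur's lemma \eqref{LI} persists, so at weak Kondo coupling the ground state remains a doublet.

First order perturbation theory shows that these results are sharp. Differentiating the equation in (a) along $gV$ gives $H\Psi'(0)=-(V-\om(V))\Om$.
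\begin{itemize}
\item The half-filled nearest-neighbour fermion chain satisfies \eqref{LI} with $\Delta=\kappa=1$. If $V$ is the occupation number of a site, the equation has no solution, because $\int_0^1\!\int_0^1(x+y)^{-2}dx\,dy=\infty$. So (a) fails at $\Delta=1$.
\item For \eqref{XXZ} and $V=\sigma^1_0$, the one-magnon part of $-\Psi'(0)$ must be the lattice Green function, which is of order $|x|^{2-d}$. It is not in $\ell^2$ for $d=3,4$, so evenness cannot be dropped there. For $d\ge5$ it attains the powers of $R$ in (c) and, with $B=\sigma^1_x$, in (d).
\end{itemize}
We do not claim that the logarithms are necessary. We also do not verify \eqref{LI} for interacting critical systems with linear dispersion.

We now describe the proof. We measure the size of the perturbation $W=V-\eps$ at the time scale $t$ by the norm of $e^{-tH}We^{-t(H+W)}$. It suffices to choose $\eps$ so that this norm is integrable in $t$. To this end we construct an effective interaction at each scale $t=3^k$. From one scale to the next it changes by a linear map and a quadratic correction. The linear map has a single unstable direction, given by the constants. We control it by the technique of \cite[Section V]{FGS}: at each scale the energy is adjusted so that a vacuum expectation vanishes, and $\eps$ is the limit of these analytic approximations.

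The main new point is that all other directions contract. On Fock space this is read off from the kernels of Wick monomials. Here it has to come from \eqref{LI}, which involves the full norm of $A$, whereas effective interactions are small only on states of low energy. We bridge this difference by filtering a local operator in time and then truncating its spectrum. Locality of the effective interactions need not be tracked along the flow, since it can be recovered from their analyticity in $V$.

The paper is organized as follows. Section \ref{s:dec} contains the identities which connect two scales, and Section \ref{s:space} defines the sets of operators in which the flow takes place. The contraction property is stated in Section \ref{s:map}. In Section \ref{s:flow} we construct the flow and prove (a) and (b). Section \ref{s:loc} gives (c) and (d) of Theorem \ref{main}. Appendix I derives the contraction property from \eqref{LI}. Appendix II derives it for the magnet and completes the proof of Theorem \ref{magnet}. Appendix III proves Proposition \ref{fermi}. Standard estimates are collected in a Supplement.

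\section{Decimation of the Heat Semigroup}\label{s:dec}

For a bounded operator $W$ we write $S(t):=e^{-tH}$ and $G(t):=e^{-t(H+W)}$. Duhamel's formulae read
\begin{equation}\label{duh}
\begin{split}
\partial_u\,G(u)S(t-u)&=-G(u)WS(t-u),\\
\partial_u\,S(t-u)G(u)&=-S(t-u)WG(u).
\end{split}
\end{equation}
In particular $\om(WG(t))=\om(G(t)W)$. We define
\[
M_W(t):=\|S(t)WG(t)\|+\|G(t)WS(t)\|,
\]
\[
Q(t):=G(2t)S(t),\qquad Q^\#(t):=S(t)G(2t).
\]
The symbol $O(x)$ denotes an operator of norm at most $Cx$.

\begin{lemma}\label{dec}
Suppose that $\|G(u)-S(u)\|\le\eta\le\frac12$ for $u\le6t$. Then $Q(t)$ and $Q(3t)$ are of the form $G(t)O(1)$, and
\begin{align}
Q(3t)-Q(t)S(6t)&=G(t)\,O(tM_W(t)),\label{dec1}\\
Q(t)-G(3t)&=G(t)\,O(\eta).\label{dec2}
\end{align}
The same holds for $Q^\#$, with the order of the factors reversed.
\end{lemma}

\begin{proof}
The first claim follows from $\|G(u)\|\le2$. By \eqref{duh}, the left side of \eqref{dec1} equals
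\[
-G(t)\int_{2t}^{6t}G(u-2t)\,[G(t)WS(t)]\,S(8t-u)\,du .
\]
The left side of \eqref{dec2} equals $G(2t)(S(t)-G(t))$.
\end{proof}

\section{Spaces of Effective Interactions}\label{s:space}

In Sections \ref{s:space}--\ref{s:flow} we treat Theorems \ref{main} and \ref{magnet} together. Put $\cV_s:=\cA(D_{s^{1/z}})$ for $s\ge0$. Let $K\ge2$ be a constant, to be fixed in Theorem \ref{contr}. A \emph{word of duration $s$} is an operator
\begin{equation}\label{word}
w=S(s_0)V_1S(s_1)\cdots V_mS(s_m),
\end{equation}
where $m\ge0$, $s_j\ge0$, $\sum s_j=s$, $V_j\in\cV_s$ and $\|V_j\|\le1/K$. We call the $V_j$ its letters. Let $\cB_s$ be the norm closure of the absolutely convex hull of these words. Its elements have norm at most one, and
\begin{equation}\label{alg}
\cB_s^*=\cB_s,\qquad\cB_s\cB_t\subset\cB_{s+t},\qquad
\cB_sA\,\cB_t\subset K\|A\|\,\cB_{s+t}\quad(A\in\cV_{s+t}).
\end{equation}
Let $W\in\cV_0$. The $m$-th term of the Dyson series of $G(s)$ is $(K\|W\|)^m$ times an integral of words over a simplex of volume $s^m/m!$. The integrand is norm continuous in the interior of the simplex. Hence
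\begin{equation}\label{dyson}
G(s)\in e^{Ks\|W\|}\,\cB_s .
\end{equation}
We use \eqref{dyson} only when $s\|W\|$ is bounded.

An operator $X$ of duration $s$, that is, a multiple of an element of $\cB_s$, is split as
\[
X=\om(X)S(s)+X^\circ .
\]
Then $\om(X^\circ)=0$ and $\|X^\circ\|\le2\|X\|$.

\section{The Linearized Renormalization Map}\label{s:map}

The next theorem says that the component $X^\circ$ is irrelevant. It is the only property of the host that is used in Section \ref{s:flow}.

\begin{theorem}\label{contr}
In the setting of Theorem \ref{main} or Theorem \ref{magnet} there is $K$ such that
\begin{equation}\label{H}
\|S(T)X^\circ S(T)\|\le K\ell^Ks^\kappa T^{-\Delta}\|X\|+Ke^{-\ell}
\end{equation}
for all $s,T\ge1$, $\ell\ge1+\log T$ and $X\in\cB_s$.
\end{theorem}

The proof is given in Appendices I and II. For $s>T$ the bound is trivial, so we may assume there that $s\le T\le e^\ell$.

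We introduce the scales and weights
\[
t_k:=3^k,\qquad\vp(t):=(1+t)^{-\Delta}L(t)^K,\qquad\vp_k:=\vp(t_k).
\]
Condition \eqref{exp} implies
\begin{equation}\label{sum}
\sum_kt_k\vp_k<\infty,\qquad\sum_k(k+1)^{3K+2}\,t_k^{\kappa+1}\vp_k^2<\infty .
\end{equation}
The linearized renormalization map is
\[
\cL_kX:=S(6t_k)\,X\,S(6t_k).
\]
It maps $\cB_{6t_k}$ into $\cB_{6t_{k+1}}$ and preserves $\om$. Given $\delta>0$, we use the decreasing balls
\[
\cO_k:=\Big\{V\in\cV_0:\ \|V\|<\frac{k+2}{k+1}\,\delta\Big\}.
\]

\begin{lemma}\label{summ}
For $k_0\le k\le n$ let $Z_k(V)$ be operators of duration $6t_k$, analytic in $V\in\cO_k$. Put $Y_{k_0}:=Z_{k_0}$ and $Y_k:=Z_k-\cL_{k-1}Z_{k-1}$ for $k>k_0$. Suppose that
\[
\|Y_k\|\le y_k\ \text{ on }\cO_k,\qquad Z_k\in b\,\cB_{6t_k}\ \text{ on }t_k^{-1}\cO_k .
\]
Then on $\cO_n$, with $C$ depending only on $K,\Delta,\kappa$,
\[
\|Z_n^\circ\|\le C\vp_n\Big(b+\sum_{k=k_0}^n(k+1)^{3K+2}\,t_k^\kappa\,y_k\Big).
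\]
\end{lemma}

\begin{proof}
We have $Z_n^\circ=\sum_kS(T_k)Y_k^\circ S(T_k)$ with $T_k=3(t_n-t_k)$. The term $k=n$ is bounded by $2y_n\le C\vp_nt_n^\kappa y_n$. Let $k<n$, so that $t_n\le T_k\le3t_n$.

Fix $V\in\cO_n\subset\cO_{k+1}$ and expand $Y_k(\lambda V)=\sum_p\lambda^pY^{(p)}$. The ratio of the radii of $\cO_k$ and $\cO_{k+1}$ is $q=1+\frac1{(k+1)(k+3)}$. Cauchy's formula on the two circles $|\lambda|=q$ and $|\lambda|=1/t_k$ gives
\[
\|Y^{(p)}\|\le q^{-p}y_k,\qquad Y^{(p)}\in2b\,t_k^p\,\cB_{6t_k}.
\]
We apply \eqref{H} to $Y^{(p)}/(2bt_k^p)$ with $\ell=3\Delta(p+1)(k+1)(n+1)$. Since $t_k^pe^{-\ell}\le e^{-p-k}t_n^{-\Delta}$, this yields
\[
\|S(T_k)(Y^{(p)})^\circ S(T_k)\|\le C\vp_n\big((p+1)^K(k+1)^Kq^{-p}t_k^\kappa y_k+b\,e^{-p-k}\big).
\]
Now sum over $p$ and $k$, using $\sum_p(p+1)^Kq^{-p}\le C(k+1)^{2K+2}$.
\end{proof}

\section{The Renormalization Flow}\label{s:flow}

In this section we prove two theorems, from which (a) and (b) follow.

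\begin{theorem}\label{stable}
There are $\delta_0,C>0$ and an analytic function $\eps$ on $\{V\in\cV_0:\|V\|<\delta_0\}$ such that, for $W=V-\eps(V)$ and all $t\ge0$,
\begin{equation}\label{stab}
\|W\|+\|G(t)-S(t)\|\le C\|V\|\le\tfrac12,\qquad M_W(t)\le C\|V\|\,\vp(t).
\end{equation}
\end{theorem}

For $\psi\in\ker H$ we have $\partial_tG(t)\psi=-G(t)WS(t)\psi$. By \eqref{stab} the limit $J\psi:=\lim_{t\to\infty}G(t)\psi$ exists, and $\Psi:=J\Om$ satisfies
\begin{equation}\label{rate}
\|G(t)\Om-\Psi\|\le C\|V\|(1+t)\vp(t).
\end{equation}
In the same way $G(t)^*\Om$ converges, uniformly in $V$. Hence
\[
\om_V(A):=\lim_{t\to\infty}\frac{\om(G(t)AG(t))}{\om(G(2t))}
\]
is analytic in $V$ and bounded by $C\|A\|$.

\begin{theorem}\label{obs}
If $\|V\|$ is sufficiently small, then for $s\ge1$, $A\in\cV_s$ and $t\ge0$,
\[
\|G(t)(A-\om_V(A))G(t)\|\le Cs^\kappa L(s)^{3K+2}\vp(t)\|A\| .
\]
\end{theorem}

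We begin with the inductive construction. Given a function $\eps_k$ on $\cO_k$, we put $W_k:=V-\eps_k(V)$ and denote by $G_k,Q_k,Q_k^\#$ the corresponding operators of Section \ref{s:dec}. The effective interactions at scale $k$ are
\[
X_k:=S(3t_k)W_kQ_k(t_k),\qquad X_k^\#:=Q_k^\#(t_k)W_kS(3t_k).
\]
They have duration $6t_k$, and $\om(X_k)=\om(X_k^\#)=\om(W_kG_k(2t_k))$.

\begin{proposition}\label{ind}
There is $\alpha\ge1$ such that, for all sufficiently small $\delta$, there are analytic functions $\eps_k:\cO_k\to\mathbb C$ with $\eps_k(0)=0$ and $|\eps_0|\le3\delta$ which satisfy, on $\cO_k$,
\begin{equation}\label{i1}
\om(X_k)=0,\qquad M_{W_k}(t_k)\le\alpha\delta\vp_k,
\end{equation}
and, if $k\ge1$,
\begin{equation}\label{i2}
|\eps_k-\eps_{k-1}|+\|X_k-\cL_{k-1}X_{k-1}\|+\|X^\#_k-\cL_{k-1}X^\#_{k-1}\|\le\delta\,t_k\vp_k^2 .
\end{equation}
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $\alpha$, $\delta$ or the scale. We choose $\alpha$ large and then $\delta$ so small that $\alpha^2\delta\ll1$. For $k=0$ we take $\eps_0:=\om(Ve^{-2(H+V)})/\om(e^{-2(H+V)})$. Assume the statements for $k\le n$, and let $V\in\cO_n$. By \eqref{i2},
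\begin{equation}\label{shift}
|\eps_n-\eps_k|\le C\delta\vp_k,\qquad\|W_k\|\le C\delta\qquad(k\le n).
\end{equation}

\emph{Step 1: Bound on the semigroup.} Let $\eta:=\sup_{t\le6t_n}\|G_n(t)-S(t)\|$, a finite number. For $k\le n$ and $t_k\le u\le6t_n$ we have
\begin{multline*}
S(t_k)W_nG_n(u)=e^{t_k(\eps_n-\eps_k)}\,[S(t_k)W_kG_k(t_k)]\,G_n(u-t_k)\\
-(\eps_n-\eps_k)S(t_k)G_n(u).
\end{multline*}
Therefore, by \eqref{i1} and \eqref{shift},
\begin{equation}\label{mixed}
\|S(t_k)W_nG_n(u)\|\le C\alpha\delta\vp_k(1+\eta),
\end{equation}
and the same holds with the factors in reverse order.

For $t\le6t_n$ we write $G_n(t)-S(t)=-\int_0^tS(t-u)W_nG_n(u)\,du$. Where $\min(u,t-u)<1$, the integrand is bounded by $C\delta(1+\eta)$. Elsewhere $t_k\le\min(u,t-u)\le3t_k$ for some $k\le n$. This set of $u$ has measure at most $4t_k$, and \eqref{mixed} applies on it. By \eqref{sum} we find $\eta\le C\alpha\delta(1+\eta)$, so that
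\begin{equation}\label{eta}
\eta\le C\alpha\delta\le\tfrac12 .
\end{equation}

\emph{Step 2: Adjustment of the energy.} Put $t=t_n$, $m=M_{W_n}(t)$ and $\tilde X:=S(9t)W_nQ_n(3t)$. By \eqref{dec1},
\[
\tilde X-\cL_nX_n=S(9t)W_nG_n(t)\,O(tm)=O(tm^2).
\]
We define
\[
\zeta:=\frac{\om(\tilde X)}{\om(G_n(6t))},\qquad\eps_{n+1}:=\eps_n+\zeta .
\]
The denominator has modulus at least $\frac12$ by \eqref{eta}, and $\om(X_n)=0$. Hence $\zeta$ is analytic, vanishes at $V=0$, and $|\zeta|\le Ctm^2$. We have
\[
X_{n+1}=e^{6t\zeta}\big(\tilde X-\zeta S(9t)Q_n(3t)\big),
\]
so $\om(X_{n+1})=0$. Since $\|\tilde X\|\le Cm$ and $tm\le1$, it also follows that $X_{n+1}-\tilde X=O(|\zeta|)$. The operator $X^\#_{n+1}$ is treated in the same way, with the same $\zeta$. Thus the left side of \eqref{i2} for $k=n+1$ is at most $C\alpha^2\delta^2t_n\vp_n^2$. This proves \eqref{i2}.

\emph{Step 3: Contraction.} By the Schwarz lemma, $\|W_k\|\le C\|V\|$ on $\cO_k$. Hence \eqref{alg} and \eqref{dyson} give $X_k,X_k^\#\in C\delta\,\cB_{6t_k}$ on $t_k^{-1}\cO_k$. We apply Lemma \ref{summ} with $k_0=0$, $b=y_0=C\delta$, and $y_k=\delta t_k\vp_k^2$ for $k\ge1$. Using \eqref{sum} and $\om(X_n)=0$, we obtain
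\[
\|X_n\|+\|X_n^\#\|\le C\delta\vp_n .
\]
By \eqref{dec2}, $M_{W_n}(3t)\le\|X_n\|+\|X_n^\#\|+C\eta m$. Consequently
\[
M_{W_{n+1}}(t_{n+1})\le C\big(M_{W_n}(3t)+|\zeta|\big)\le C_*(1+\alpha^2\delta)\,\delta\vp_{n+1}.
\]
This gives \eqref{i1} for $k=n+1$, provided $\alpha\ge2C_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Fix $\delta$ as in Proposition \ref{ind}. By \eqref{i2}, the functions $\eps_n$ converge uniformly for $\|V\|<\delta$ to an analytic function $\eps$. Letting $n\to\infty$ in \eqref{shift}, \eqref{mixed} and \eqref{eta} gives $\|W\|+\|G(t)-S(t)\|\le C\delta$ and $M_W(t_k)\le C\delta\vp_k$. The semigroup property extends the last bound to all times. The operators involved are analytic in $V$ and vanish at $V=0$. By the Schwarz lemma, $\delta$ can be replaced by $\|V\|$. Now take $\delta_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obs}]
Let $\|A\|=1$ and $\hat A:=A-\om_V(A)$. Let $k_0\ge0$ be minimal with $t_{k_0}\ge s$. For $t\le t_{k_0}$ the claim is trivial, since $\kappa\ge\Delta$. We use the balls $\cO_k$ with a small $\delta<\delta_0/2$ and put, for $k\ge k_0$,
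\[
Z_k:=Q^\#(t_k)\hat AQ(t_k),\qquad N_k:=\sup_{\cO_k}\|G(t_k)\hat AG(t_k)\| .
\]
Lemma \ref{dec} and \eqref{stab} give, for every $V\in\cO_0$,
\begin{align*}
\|Z_{k+1}-\cL_kZ_k\|&\le C\delta\,t_k\vp_k\,\|G(t_k)\hat AG(t_k)\|,\\
\|Z_k-G(t_{k+1})\hat AG(t_{k+1})\|&\le C\delta\,\|G(t_k)\hat AG(t_k)\| .
\end{align*}
By the definition of $\om_V$ we have $\om(Z_k)\to0$. Summing the first inequality over $k\ge n$, and using $\|G\|\le2$, we get $|\om(Z_n)|\le C\delta N_n$ on $\cO_n$. By \eqref{alg} and \eqref{dyson}, $Z_k\in C\cB_{6t_k}$ on $t_k^{-1}\cO_k$. With $\beta:=(k_0+1)^{3K+2}t_{k_0}^\kappa$, Lemma \ref{summ} now yields
\[
N_{n+1}\le C\delta N_n+C\vp_n\Big(\beta+\delta\sum_{k=k_0}^{n-1}(k+1)^{3K+2}t_k^{\kappa+1}\vp_kN_k\Big).
\]
Moreover $N_{k_0}\le C\le C\beta\vp_{k_0}$. For small $\delta$, independent of $s$, induction and \eqref{sum} give $N_n\le C\beta\vp_n$. Intermediate times follow from the semigroup property.
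\end{proof}

\begin{proof}[Proof of (a) and (b) in Theorems \ref{main} and \ref{magnet}]
By \eqref{rate}, $\Psi$ is analytic and $\|\Psi-\Om\|\le C\|V\|$. Since $G(t)J=J$, the map $J$ takes $\ker H$ into $\ker(H+W)$. The semigroup $G$ is bounded, which gives the statement on the spectrum.

Let $P_0$ be the projection onto $\ker H$. By \eqref{stab}, $\|J\psi-\psi\|\le\frac12\|\psi\|$, so $P_0J$ is invertible on $\ker H$. If $(H+W)\phi=0$, then \eqref{stab} with $t\to\infty$ gives $\|\phi-P_0\phi\|\le\frac12\|\phi\|$. So $P_0$ is injective on $\ker(H+W)$. Hence $J$ is a bijection between the two kernels, and (a) is proven.

If $V=V^*$, the eigenvalue $\eps$ is real, and $\om_V$ is the state given by $\Phi$. Statement (b) is Theorem \ref{obs} with $s=r^z$ and $t=1/E$.
\end{proof}

\section{Locality of the Ground State}\label{s:loc}

We prove (c) and (d) of Theorem \ref{main} by quasi-adiabatic continuation \cite{HW,BMNS}, with Theorem \ref{obs} in place of the gap. For bounded $R$ both statements follow from (a). So let $T:=R/(2v)\ge1$, where $v$ is the velocity in \eqref{LR}.

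For $g\in[0,1]$ let $H_g:=H+gV-\eps(gV)$. Let $\Phi_g$ be the normalization of $\Psi(gV)$, with the phase chosen so that $\Phi_0=\Om$ and $\la\Phi_g,\dot\Phi_g\ra=0$. We write $\hat A:=A-\om_{gV}(A)$. Differentiating $H_g\Phi_g=0$ gives $H_g\dot\Phi_g=-\hat V\Phi_g$.

The closure $\cH_0$ of $\bigcup_r\cA(D_r)\Om$ reduces $H$ and $V$. By \eqref{LI}, $\cH_0\cap\ker H=\mathbb C\Om$. The bijection $J$ commutes with the projection onto $\cH_0$, so $\cH_0\cap\ker H_g=\mathbb C\Phi_g$. It follows that $\dot\Phi_g\perp\ker H_g$ and
\begin{equation}\label{dot}
\dot\Phi_g=-H_g^{-1}\hat V\Phi_g .
\end{equation}

Choose a real, even $\vartheta\in C_c^\infty(-1,1)$ with $\int\vartheta=1$, and put $\check\vartheta(x):=\int\vartheta(u)e^{iux}du$. The function $F(u):=\mathrm{sgn}(u)\int_{|u|}^\infty\vartheta$ satisfies $\int F(u)e^{iux}du=i(1-\check\vartheta(x))/x$. With
\[
I_g:=\int F(u/T)\,e^{iuH_g}\hat Ve^{-iuH_g}\,du,\qquad\xi_g:=\check\vartheta(TH_g)\dot\Phi_g,
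\]
equation \eqref{dot} becomes
\begin{equation}\label{flow}
\dot\Phi_g=iI_g\Phi_g+\xi_g .
\end{equation}
By Theorem \ref{obs}, $\|P_E^{gV}\hat A\Phi_g\|\le C\|A\|\vp(1/E)$ for $A\in\cA(D)$ and $E>0$. We split the spectrum of $H_g$ into the intervals $(2^{j-1}/T,2^j/T]$, $j\in\ZZ$. Since $\check\vartheta$ decays rapidly and $\Delta>1$, summation over $j$ gives
\begin{equation}\label{xi}
\|\xi_g\|\le C\|V\|\,T\vp(T),\qquad|\la\hat B\Phi_g,\xi_g\ra|\le C\|V\|\|B\|\,T\vp(T)^2 .
\end{equation}

By \eqref{LR} and the remark following it, $I_g$ differs by at most $C\|V\|e^{-R/4}$ from a self-adjoint observable $I_g'$, continuous in $g$ and supported within distance $R-1$ of the support of $V$. Let $U(g)$ solve $\dot U=iI_g'U$ with $U(0)=1$. Then \eqref{flow} and \eqref{xi} give (c), with $U_R=U(1)$ up to a phase. For (d) we may take $B=B^*$. Then
\[
\partial_g\,\om_{gV}(B)=\om_{gV}(i[B,I_g])+2\,\mathrm{Re}\,\la\hat B\Phi_g,\xi_g\ra .
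\]
Since $[B,I_g']=0$, statement (d) follows from \eqref{xi}.\qed

\section{Appendix I: Proof of Theorem \ref{contr} under Hypothesis \eqref{LI}}

Fix real functions $f$ and $\chi$ of the form $f(x)=\int\hat f(u)e^{iux}du$, $\chi(x)=\int\hat\chi(u)e^{iux}du$ with the following properties. We have $f(x)=e^{-x}$ for $x\ge-1$. The function $\chi$ is even, equals one near $[-1,1]$, and is supported in $(-2,2)$. Finally,
\[
c:=\int(|\hat f(u)|+|\hat\chi(u)|)\,e^{2|u|^{1/2}}du<\infty .
\]
Such functions are obtained from cut-offs of Gevrey class $3/2$. We take $K\ge2c$. The constants $C$ below do not depend on $K$. By continuity we may assume that $X\ne0$ is a finite absolutely convex combination of words.

\medskip
\emph{Step 1: Reduction to an almost local observable.} We claim that there is an operator $a$ with $\|a\|\le1$ and
\begin{equation}\label{a}
XP_{1/s}=a\,S(s)P_{1/s},\qquad\mathrm{dist}\big(a,\cA(D_{Cs\ell^2})\big)\le2e^{-2\ell}.
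\end{equation}
It suffices to treat a word \eqref{word}. For $m=0$ take $a=1$. Otherwise put $\sigma_j:=s_0u_0+\dots+s_{j-1}u_{j-1}$ and
\[
a:=\int\tau_{\sigma_1}(V_1)\cdots\tau_{\sigma_m}(V_m)\prod_{j=0}^{m-1}\hat f(u_j)\,du_j .
\]
Then $\|a\|\le2^{-m}$. The product of operators in the integral equals
\[
e^{is_0u_0H}V_1\cdots e^{is_{m-1}u_{m-1}H}V_m\,e^{-i\sigma_mH}.
\]
If the rightmost $H$ is replaced by a number $E\in[0,1/s]$, the integral becomes
\[
f(s_0(H-E))V_1\cdots f(s_{m-1}(H-E))V_m=S(s_0)V_1\cdots S(s_{m-1})V_m\,e^{(s-s_m)E},
\]
because $s_j(H-E)\ge-1$. Approximating the rightmost $H$ on $\Ran P_{1/s}$ uniformly by step functions of $H$, we obtain the identity in \eqref{a}.

The region in which some $|u_j|>\ell^2$ contributes at most $e^{-2\ell}$ to $a$. In the remaining region $|\sigma_j|\le s\ell^2$. Since $|D_s|\le Ce^{d\ell}$, the bound \eqref{LR} lets us replace each $\tau_{\sigma_j}(V_j)$ by an element of $\cA(D_{Cs\ell^2})$ of the same norm, with an error at most $e^{-2\ell}\|V_j\|$. The resulting error in $a$ is at most $m2^{-m}e^{-2\ell}$. This proves \eqref{a}. Note that $\om(a)=\om(X)$ and $\|aP_{1/s}\|\le3\|X\|$.

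\medskip
\emph{Step 2: Truncation.} Let $b$ be the real or the imaginary part of $a$. Put $n:=\lceil\ell\rceil$, $\rho:=1/((2n+1)s)$ and
\[
\tilde b:=\int\hat\chi(u)\,\tau_{u/\rho}(b)\,du .
\]
The operator $\tilde b$ is self-adjoint. It changes the energy by at most $2\rho$, and $P_\rho\tilde bP_\rho=P_\rho bP_\rho$. Moreover $\|P_{1/s}\tilde bP_{1/s}\|\le3c\|X\|$. Since $\rho+2n\rho=1/s$, we have
\[
\|\tilde b^{\,n}P_\rho\|=\|(P_{1/s}\tilde bP_{1/s})^nP_\rho\|\le(3c\|X\|)^n .
\]
Let $\lambda:=9c\|X\|$, and let $\theta(x):=\frac12(|x+\lambda|-|x-\lambda|)$ be the truncation of $x$ to $[-\lambda,\lambda]$. From $|x-\theta(x)|\le\lambda|x/\lambda|^n$ we get
\[
\|(\tilde b-\theta(\tilde b))P_\rho\|\le3^{-n}\lambda\le Ce^{-\ell}.
\]
Restricting the integral to $|u|\le\ell^2$ and using \eqref{a} and \eqref{LR}, we find a self-adjoint $b'\in\cA(D_{Cs\ell^3})$ with $\|\tilde b-b'\|\le Ce^{-2\ell}$. By \eqref{sqrt}, $\|\theta(\tilde b)-\theta(b')\|\le Ce^{-\ell}$. Altogether,
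\begin{equation}\label{trunc}
\|P_\rho(b-\theta(b'))P_\rho\|\le Ce^{-\ell},\qquad\theta(b')\in\cA(D_{Cs\ell^3}),\qquad\|\theta(b')\|\le9c\|X\| .
\end{equation}

\emph{Step 3: Conclusion.} For $E\le\rho$ we have $X^\circ P_E=(a-\om(a))P_ES(s)$. Applying \eqref{LI} to $\theta(b')$ and using \eqref{trunc}, we obtain
\[
\|P_EX^\circ P_E\|\le CE^\Delta(s\ell^3)^\kappa\|X\|+Ce^{-\ell}.
\]
For $E>\rho$ this bound is trivial, because $\kappa\ge\Delta$. Inserting $S(T)=\int_0^\infty e^{-x}P_{x/T}\,dx$ on both sides of $X^\circ$ gives \eqref{H} for $K$ large.\qed

\section{Appendix II: The XXZ Magnet}

We use the stirring representation of \eqref{XXZ}; see \cite{Li,To}. Each bond carries an independent Poisson clock of rate one. When it rings, the contents of its endpoints are exchanged. The path of the content of each site is a simple random walk. For a realization $\varpi$ of the clocks, let $S_\varpi(t)$ move the magnons along these paths and multiply by $\exp(-\gamma\int_0^t\sum_{\la x,y\ra}n_xn_y)$. This is a permutation of the basis vectors with weights at most one, and $S(t)=\mathbb E\,S_\varpi(t)$.

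The first lemma says that states of low energy rarely have magnons near $D$, whatever their total number of magnons. (For a related bound on eigenfunctions in a box, see \cite{CGS}.)

\begin{lemma}\label{few}
Let $d\ge3$, $T\ge1$ and $\Lambda=D_r$ with $r\le\sqrt T$. Let $\Pi_{\ge j}$ be the projection onto the configurations with at least $j$ magnons in $\Lambda$. Then
\[
\|\Pi_{\ge j}S(T)\|^2\le C(|\Lambda|T^{-d/2})^j\qquad(j=1,2).
\]
\end{lemma}

\begin{proof}
We may fix the total number of magnons, so that all operators are bounded. Put $t=T/2$ and
\[
\mu(x):=\sum_{y\in D}(1+|x-y|^2/t)^{-1},\qquad N_\mu:=\sum_x\mu(x)n_x .
\]
Since $\|n_y\psi\|=\|n_xT_{xy}\psi\|$, we have the Hoffmann-Ostenhof type inequality
\[
(\|n_x\psi\|-\|n_y\psi\|)^2\le2\la\psi,(1-T_{xy})\psi\ra .
\]
Hardy's inequality \eqref{hardy}, applied to $x\mapsto\|n_x\psi\|$, therefore gives $N_\mu\le CtH$.

Next we bound the second moment. Regard $F:=N_\mu^{1/2}$ as a function of the configuration $\eta$, and let $\eta^{xy}$ be the configuration after an exchange. For neighbours $x,y$ we have $(\mu(x)-\mu(y))^2\le C\mu(x)/t$. Hence, for $\eta\neq\emptyset$,
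\[
\sum_{\la x,y\ra}(F(\eta)-F(\eta^{xy}))^2\le\frac1{N_\mu(\eta)}\sum_{x\in\eta}\sum_{y\sim x}(\mu(x)-\mu(y))^2\le\frac Ct .
\]
We insert this into the identity
\[
\la F\psi,HF\psi\ra=\mathrm{Re}\la F^2\psi,H\psi\ra
+\tfrac12\sum_{\la x,y\ra}\sum_\eta(F(\eta)-F(\eta^{xy}))^2\,\overline{\psi(\eta)}\,\psi(\eta^{xy}).
\]
Together with $N_\mu\le CtH$ this yields $\|N_\mu\psi\|^2\le Ct\|N_\mu\psi\|\|H\psi\|+C\|\psi\|^2$. Thus $\|N_\mu\psi\|\le C$ for $\psi=S(t)\phi$ with $\|\phi\|=1$.

By Jensen's inequality,
\[
\|\Pi_{\ge j}S(t)\psi\|^2\le\sum_\eta|\psi(\eta)|^2\,\mathbb P(\text{at least $j$ paths from $\eta$ are in $\Lambda$ at time $t$}).
\]
By \eqref{walk}, the path from $x$ ends in $\Lambda$ with probability at most $C|\Lambda|t^{-d/2}\mu(x)$. By a union bound and \eqref{ligg}, the probability above is at most $(C|\Lambda|t^{-d/2}N_\mu(\eta))^j$. The lemma follows.
\end{proof}

The second lemma expresses that a word acts within a diffusive distance of $D$. Let $s\ge1$, $\ell\ge1+\log s$ and $r:=\lceil C_1\ell\sqrt s\,\rceil$, with $C_1$ large. We denote by $\cH(\Lambda)\subset\cH$ the span of the configurations contained in $\Lambda$, and by $\Pi_j$ the projection onto the configurations with exactly $j$ magnons in $D_{5r}$.

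\begin{lemma}\label{cone}
Let $X\in\cB_s$.
\begin{itemize}
\item[(i)] The distance from $X\Om$ to $\cH(D_{2r})$ is at most $e^{-\ell}$.
\item[(ii)] For $a\in\{r,3r\}$ there is a contraction $B_a$, independent of $X$, such that the restriction of $\Pi_0X$ to $\cH(D_a)\otimes\cH(\ZZ^d\setminus D_{a+2r})$ differs in norm by at most $2e^{-\ell}$ from the map $\phi\otimes\psi\mapsto\la\Om,X\phi\ra B_a\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider a word $w$. We have $w=\mathbb E\,w_\varpi$, where $w_\varpi$ is obtained by using the clocks of consecutive subintervals of $[0,s]$ in the factors $S(s_j)$. Note that $\|w_\varpi\|\le1$.

Let $\mathcal G_{\rm in}$ be the event that no path goes from $D_a$ to the complement of $D_{a+r-1}$ during $[0,s]$. Let $\mathcal G_{\rm out}$ be the event that no path starting outside $D_{a+2r}$ enters $D_{a+r}$ during $[0,s]$. A path from $x$ which violates one of these conditions has a displacement of at least $\max(r/2,\mathrm{dist}(x,D)-5r)$. By \eqref{walk}, the probability that either event fails is at most $Cr^de^{-cr/\sqrt s}$. This is at most $e^{-\ell}$ if $C_1$ is large.

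The letters of $w$ act in $D_a$. On $\mathcal G_{\rm in}$, the magnons of $\phi$ and those created by the letters therefore stay in $D_{a+r-1}$. Taking $a=r$ and $\phi=\Om$ gives (i). On $\mathcal G_{\rm out}$, the magnons of $\psi$ stay outside $D_{a+r}$. On the intersection of the two events these groups of magnons are never adjacent, so
\[
\Pi_0w_\varpi(\phi\otimes\psi)=\la\Om,w_\varpi\phi\ra\,\Pi_0S_\varpi(s)\psi .
\]
The quantity $\mathbf 1_{\mathcal G_{\rm in}}\la\Om,w_\varpi\phi\ra$ depends only on the bonds with an endpoint in $D_{a+r-1}$. The quantity $\mathbf 1_{\mathcal G_{\rm out}}S_\varpi(s)\psi$ depends only on the bonds with an endpoint outside $D_{a+r}$. These sets of bonds are disjoint, so the expectation factorizes. Put $B_a:=\Pi_0\,\mathbb E[\mathbf 1_{\mathcal G_{\rm out}}S_\varpi(s)]$. Inserting both indicators costs at most $e^{-\ell}$, and so does removing the first one again.
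\end{proof}

\begin{proof}[Proof of Theorem \ref{contr} for the magnet]
Replacing $X$ by $\frac12X^\circ\in\cB_s$, we may assume that $\om(X)=0$. If $5r>\sqrt T$, then \eqref{H} is trivial for large $K$. Otherwise Lemma \ref{few}, with $\Lambda=D_{5r}$, gives
\begin{equation}\label{sig}
\|\Pi_{\ge j}S(T)\|\le C\sigma^j,\qquad\sigma:=\ell^{d/2}(s/T)^{d/4}.
\end{equation}
Lemma \ref{cone}(ii) with $a=r$ and $\phi=\Om$ shows that $\Pi_0X$ has norm at most $2e^{-\ell}$ on the configurations without magnons in $D_{3r}$. In particular $\|\Pi_0X\Pi_0\|\le2e^{-\ell}$. By \eqref{sig}, $\|S(T)XS(T)\|\le C\sigma\|X\|+Ce^{-\ell}$. This is \eqref{H} with $\Delta=\kappa=d/4$.

Suppose now that the letters are even. Then $\la\Om,X\phi\ra=0$ for every one-magnon state $\phi$. By Lemma \ref{cone}(ii) with $a=3r$, the operator $\Pi_0X$ also has norm at most $2e^{-\ell}$ on the configurations whose only magnon in $D_{5r}$ lies in $D_{3r}$. Hence $\|\Pi_0X\Pi_1\|\le4e^{-\ell}$. Applying this to $X^*$ bounds $\Pi_1X\Pi_0$ as well. Every remaining block of $X$ contains $\Pi_1$ twice or $\Pi_{\ge2}$ at least once. Thus $\|S(T)XS(T)\|\le C\sigma^2\|X\|+Ce^{-\ell}$, which is \eqref{H} with $\Delta=\kappa=d/2$.
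\end{proof}

\begin{proof}[Proof of (c) and (d) in Theorem \ref{magnet}]
Let $\|V\|<\delta_0/2$, and let $D'\subseteq D$ be the support of $V$. Replace $V$ by $\lambda V$ and expand $G(T)=\sum_p\lambda^pG^{(p)}$, where $T\ge1$. Cauchy's formula on $|\lambda|=2$ and on $|\lambda|=1/T$ gives $\|G^{(p)}\|\le2^{1-p}$ and $G^{(p)}\in CT^p\cB_T$, with letters supported in $D'$. We apply Lemma \ref{cone}(i) to the set $D'$, with $s=T$ and $\ell=C_2L(T)^2$. For $C_2$ large,
\[
\mathrm{dist}\big(G(T)\Om,\cH(D'_{2r})\big)\le C\sum_p\min(2^{-p},T^pe^{-\ell})\le CT^{-2\Delta},
\]
as one sees by splitting the sum at $p=3\Delta L(T)$. By the Schwarz lemma the right side can be replaced by $C\|V\|T^{-2\Delta}$.

We may again assume that $R$ is large. Choose $T=cR^2/L(R)^4$ with $c$ so small that $2r<R$. By \eqref{rate}, the vector $\Phi$ lies within $C\|V\|T\vp(T)$ of a unit vector in $\cH(D_R)$, which has even magnon number in case (i). Such a vector is of the form $U_R\Om$. This proves (c).

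For (d), put $\hat B:=B-\om_V(B)$. The vectors in $\cH(D'_{2r})$ have no magnons in the support of $B$. Therefore
\[
\om(G(T)\hat BG(T))=(\om(B)-\om_V(B))\,\om(G(2T))+O(\|V\|\|B\|T^{-2\Delta}).
\]
The left side is the expectation of $G(T/2)\hat BG(T/2)$ in the vector $G(T/2)\Om$. The expectation of this operator in $\Psi$ is zero. By Theorem \ref{obs} and \eqref{rate}, the left side is thus bounded by $C\|V\|\|B\|T\vp(T)^2$. Since $\om(G(2T))\ge\frac12$, this proves (d).
\end{proof}

\section{Appendix III: Proof of Proposition \ref{fermi}}

Here $\cH$ is the Fock space of particles and holes, and $H$ is the second quantization of $|h|$. Let $p:=\mathbf 1_{[-E,E]}(h)$ and $\sigma:=\mathrm{Tr}(\mathbf 1_\Lambda p)$. We may assume that $\sigma<1$. Let $\cN$ count the particles and holes of energy larger than $E$, and let $\Pi$ be the projection onto $\ker\cN$. Then $P_E\le\Pi$.

Diagonalizing $\mathbf 1_\Lambda p\mathbf 1_\Lambda$, we obtain an orthonormal basis of the one-particle space over $\Lambda$ of the form $\cos\theta_j\,f_j+\sin\theta_j\,g_j$, with $0\le\theta_j<\pi/2$. The $f_j\in\Ran(1-p)$ are orthonormal, and so are the $g_j\in\Ran p$ with $\theta_j\ne0$. Moreover $\sum\theta_j^2\le C\sum\sin^2\theta_j=C\sigma$. With the fermion operators $c,c^*$ we define
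\[
\Theta:=\sum_j\theta_j\big(c^*(g_j)c(f_j)-c^*(f_j)c(g_j)\big).
\]
Then $A=e^\Theta A'e^{-\Theta}$, where $A'$ is an even polynomial in the $c(f_j),c^*(f_j)$ and $\|A'\|=\|A\|$.

The operators $c(g_j)$ have norm one and commute with $\cN$. Splitting $c(f_j)$ into its particle and hole parts, we write $\Theta=\Theta_--\Theta_-^*$, where $\Theta_-$ lowers $\cN$ by one. The Cauchy--Schwarz inequality in $j$ gives $\|\Theta_-\psi\|\le C\sqrt\sigma\,\|\cN^{1/2}\psi\|$. Hence $\|\Theta\Pi\|\le C\sqrt\sigma$ and $\|\Theta^2\Pi\|\le C\sigma$. Since $e^{-t\Theta}$ is unitary, it follows that $e^{-\Theta}\Pi=\Pi-\Theta\Pi+O(\sigma)$.

Now $\Pi A'\Pi=\om(A')\Pi$. Furthermore $\Pi A'\Theta\Pi=\Pi\Theta A'\Pi=0$, because $A'$ preserves the parity of $\cN$ and $\Theta$ changes it. Thus $\Pi A\Pi=\om(A')\Pi+O(\sigma\|A\|)$. Taking the expectation in $\Om$ shows that $\om(A')$ may be replaced by $\om(A)$.\qed

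\section{Supplement: Standard Estimates}

\emph{Lieb--Robinson bound} (\cite{NSY1}, and \cite{NSY2} for fermions). Let $\tau^\Lambda_t$ be generated by the interaction terms contained in $\Lambda$. There are $v\ge1$ and $C$, depending only on $d$ and on the range and strength of the interaction, such that
\begin{equation}\label{LR}
\|\tau_t(A)-\tau_t^{\Lambda_r}(A)\|\le C|\Lambda|\|A\|\,e^{v|t|-r}\qquad(A\in\cA(\Lambda)).
\end{equation}
Let $V=V^*\in\cA(\Lambda)$ with $\|V\|\le1$, and let $0\le g\le1$. The evolution of $V$ under $H+gV$ is $\Xi_t\tau_t(V)\Xi_t^*$, where $\dot\Xi_t=ig\,\Xi_t\tau_t(V)$ and $\Xi_0=1$. Replacing $\tau$ by $\tau^{\Lambda_r}$ in these formulae approximates this evolution within $\cA(\Lambda_r)$, with the error in \eqref{LR} multiplied by $1+2|t|$.

\emph{Absolute values} \cite[Theorem X.1.1]{Bh}. For bounded self-adjoint $x,y$,
\begin{equation}\label{sqrt}
\big\||x|-|y|\big\|\le\|x^2-y^2\|^{1/2}.
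\end{equation}

\emph{Hardy's inequality} (see \cite{KPP}). For $d\ge3$ and $f\in\ell^2(\ZZ^d)$,
\begin{equation}\label{hardy}
\sum_x\frac{|f(x)|^2}{1+|x|^2}\le C\sum_{\la x,y\ra}|f(x)-f(y)|^2 .
\end{equation}

\emph{Stirring paths.} Let $\pi_t(x)$ be the path starting at $x$. It is a simple random walk in continuous time, so for $t\ge\frac12$,
\begin{equation}\label{walk}
\mathbb P(\pi_t(x)=y)\le\frac{Ct^{-d/2}}{1+|x-y|^2/t},\qquad
\mathbb P\Big(\sup_{u\le t}|\pi_u(x)-x|\ge r\Big)\le Ce^{-cr/\sqrt t}.
\end{equation}
For $x\ne y$, Liggett's comparison inequality \cite[Proposition VIII.1.7]{Li} gives
\begin{equation}\label{ligg}
\mathbb P(\pi_t(x)\in\Lambda,\ \pi_t(y)\in\Lambda)\le\mathbb P(\pi_t(x)\in\Lambda)\,\mathbb P(\pi_t(y)\in\Lambda).
\end{equation}

\end{document}
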